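\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\begin{center}
{\LARGE A complete PBH criterion for the stabilizability of stochastic systems, with applications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Abstract}
\end{center}

This paper gives a necessary and sufficient Popov--Belevitch--Hautus (PBH) criterion for the mean square stabilizability of linear It\^o systems with state- and control-dependent noise. No assumption is made on the coefficients. The complex frequency of the deterministic test is replaced by a tuple of matrices, and the system is stabilizable iff a linear pencil has full row rank on a half-space of such tuples. Matrices of the order of the state dimension suffice, and in general no smaller order does. The test yields the optimal decay rate over all adapted controls, both for the system and for each initial state. Weak stabilizability is characterized by a PBH criterion and by linear matrix inequalities (LMIs), and a conjecture of Zhang and Chen about it is disproved. As applications, we determine all attainable spectral abscissas and the exact order of the energy of fast null controls.

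\section{Introduction}

Stabilizability is the standing hypothesis of infinite horizon linear quadratic control, of $H^\infty$ control and, in dual form, of filtering. We study it, in the mean square sense, for the system
\begin{equation}
dx=(Ax+Bu)\,dt+\sum_{j=1}^d(C_jx+D_ju)\,dw_j,\qquad x(0)=x_0\in\R^n. \tag{1}
\end{equation}
Here $A,C_j\in\R^{n\times n}$, $B,D_j\in\R^{n\times m}$, and $w_1,\dots,w_d$ are independent standard Wiener processes. A control is admissible if it is progressively measurable and $\E\int_0^T|u|^2dt<\infty$ for every $T$. The index $j$ is dropped when $d=1$.

Without noise, the PBH test (Hautus, 1970) gives two facts:

1)\ $(A,B)$ is stabilizable iff $\operatorname{rank}[sI-A,\ B]=n$ whenever $s+\bar s\ge0$.

2)\ The infimum of the growth exponents of $|x(t)|^2$ obtainable by feedback is the largest value of $s+\bar s$ at which this rank drops.

With noise, stabilizability can be decided through Riccati equations or LMIs (Willems \& Willems, 1976; Ait Rami \& Zhou, 2000), but a PBH test has been available only for special classes. Zhang and Chen (2004), whose results we number as in their long version, introduced unremovable spectra for $d=1$. They showed that the absence of unstable ones does not imply stabilizability. Their stochastic PBH criterion (Theorem 3 there) needs $D=0$ and a condition that forces $C$ to be a multiple of $I$; see Remark 1. Damm (2007) used an eigenmatrix test to treat a weaker notion of detectability.

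The closest recent result is due to Sun (2026), who obtained a necessary and sufficient test for $d=1$ when $D$ has full row rank. Zuo (2026) gave a discrete-time counterpart. L\"u and Wang (2026) allow general coefficients and characterize null controllability, which corresponds to stabilizability at every rate. For discrete-time systems, Jia, Ni and Wang (2025) identify the optimal feedback rate when a nonlinear eigenvalue problem has a positive definite solution, and bound it otherwise.

We prove both 1) and 2) for every system (1). In particular, (1) is stabilizable iff
\begin{equation}
\Big[\,F\otimes I_n-I_r\otimes A-\sum_jH_j\otimes C_j,\quad I_r\otimes B+\sum_jH_j\otimes D_j\,\Big] \tag{2}
\end{equation}
has full row rank for all $r\times r$ matrices with $F+F^*\ge\sum_jH_j^*H_j$. It is enough to take $r=n$, and this order is optimal.

Several ideas are borrowed. Hautus tests with operator arguments are known for discrete-time systems with structured uncertainty (Paganini, 1996; Ball \& ter Horst, 2010). Vol\v ci\v c (2019) studies pencils of full rank on matrix half-planes and polydisks, with bounds on the matrix size. Our proof joins the usual separation argument for LMIs to a Cayley transform and the extension of a contraction, both standard in that literature. Equations (3) below express the invariance condition of Goreac (2008) and L\"u and Wang (2026). What we add to them is a number, the level, which turns out to give the optimal rate exactly.

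Section 2 proves the criterion and the optimality of the order. Section 3 treats individual initial states and detectability. Section 4 deals with weak stabilizability. Section 5 contains applications to spectral assignment and to Riccati equations, and Section 6 concludes.

\section{Stabilizability and unremovable points of stochastic systems}

The following notation is used.

$M'$, $M^*$, $\ran M$: the transpose, conjugate transpose and range of $M$;

$\mathcal S_n$: the real symmetric $n\times n$ matrices, with the trace inner product;

$\alpha(\cL)$: the abscissa of $\cL$, i.e., the largest real part of its eigenvalues ($-\infty$ on the zero space);

$\pi_N$: a matrix whose rows form an orthonormal basis of $N^\perp$. It identifies $\R^n/N$ with $N^\perp$.

\medskip
{\bf Definition 1.} For $K\in\R^{m\times n}$ and $X\in\mathcal S_n$, let
$$
\cL_K(X)=(A+BK)X+X(A+BK)'+\sum_j(C_j+D_jK)X(C_j+D_jK)'.
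$$
The {\it optimal rate} of (1) is $\alpha_*=\inf_K\alpha(\cL_K)\in[-\infty,\infty)$. A subspace is {\it $K$-invariant} if it is invariant under $A+BK$ and all $C_j+D_jK$.

\medskip
Under $u=Kx$ we have $\E[x(t)x(t)']=e^{t\cL_K}(x_0x_0')$. So (1) is stabilizable iff $\alpha_*<0$ (Zhang \& Chen, 2004, Theorem 1).

\medskip
{\bf Definition 2.} A {\it point of order $r$} is a tuple $z=(F,H_1,\dots,H_d)$ of complex $r\times r$ matrices. Its {\it level} is
$$
\ell(z)=\lambda_{\min}\Big(F+F^*-\sum_jH_j^*H_j\Big).
$$
The point is {\it unremovable} if (2) has rank less than $rn$. By stacking columns, this means that some nonzero $n\times r$ matrix $Y$, called a {\it null matrix} of $z$, satisfies
\begin{equation}
A'Y+\sum_jC_j'YH_j=YF,\qquad B'Y+\sum_jD_j'YH_j=0. \tag{3}
\end{equation}

For $r=1$, $F=s$ and $H_j=0$, the matrix (2) is $[sI-A,\ B]$ and the level is $s+\bar s$. Three lemmas prepare the main theorem.

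\medskip
{\bf Lemma 1.} Let $\cL(X)=L_0X+XL_0'+\sum_{j=1}^dL_jXL_j'$ with real matrices $L_j$.

(i) $e^{t\cL}$ preserves positive semidefiniteness for $t\ge0$, and $\alpha(\cL)$ is an eigenvalue with a nonzero eigenmatrix $X\ge0$.

(ii) $\alpha(\cL)<\mu$ iff $\cL(X)<\mu X$ for some $X>0$. The same holds with the adjoint $\cL^*$ in place of $\cL$.

(iii) If $X\ge0$ is Hermitian and $\cL(X)\le\mu X$, then $\ran X$ is invariant under $L_0,\dots,L_d$, and $e^{t\cL}X\le e^{\mu t}X$.

(iv) If $N\subset\R^n$ is invariant under $L_0,\dots,L_d$, then $\alpha(\cL)$ is the larger of the abscissas of the operators induced on $N$ and on $\R^n/N$.

\medskip
{\bf Proof.} Parts (i) and (ii) are classical; see Schneider and Vidyasagar (1970) and Damm (2004).

For (iii), let $Xv=0$. Then
$$
0\le v^*(\mu X-\cL(X))v=-\sum_{j\ge1}|X^{1/2}L_j'v|^2 .
$$
Hence $XL_j'v=0$ for $j\ge1$ and $(\mu X-\cL(X))v=0$, which gives $XL_0'v=0$. This proves the invariance. By (i), $e^{-\mu t}e^{t\cL}X$ has a nonpositive derivative, which proves the inequality.

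For (iv), eigenvalues of the induced operators are eigenvalues of $\cL$. Conversely, take $X$ from (i). Either $\pi_NX\pi_N'\ne0$ is an eigenmatrix on the quotient, or $\ran X\subset N$. \hfill$\square$

\medskip
For $W\in\mathcal S_{n+m}$ with blocks $W_{ik}$, put $S(W)=W_{11}$ and
$$
\cM(W)=(AW_{11}+BW_{21})+(AW_{11}+BW_{21})'+\sum_j[C_j\ D_j]\,W\,[C_j\ D_j]',
$$
and let $\cM_\lambda=\cM-\lambda S$. If $W(t)$ is the second moment matrix of $(x(t),u(t))$, It\^o's formula gives $\frac{d}{dt}S(W)=\cM(W)$ a.e.

\medskip
{\bf Lemma 2.} Let $N$ be $K_0$-invariant, $\pi=\pi_N$ and $W\ge0$. There is a gain $K$, equal to $K_0$ on $N$, with
$$
\pi\,\cL_K(S(W))\,\pi'\le\pi\,\cM(W)\,\pi'.
$$

{\bf Proof.} Let $(x,u)$ be a random vector with second moment $W$. Orthogonal projection in $L^2$ gives $u-K_0x=J\pi x+v$ with $\E[v(\pi x)']=0$. Put $K=K_0+J\pi$, so that $u=Kx+v$. Since $N$ is $K$-invariant, $\pi(A+BK)x$ and $\pi(C_j+D_jK)x$ are linear functions of $\pi x$. All cross terms with $v$ therefore vanish, and
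$$
\pi\cM(W)\pi'=\pi\cL_K(S(W))\pi'+\sum_j\pi D_j\E[vv']D_j'\pi'. \qquad\square
$$

The next lemma is the key step.

\medskip
{\bf Lemma 3.} For every $\lambda\in\R$ and every subspace $N\ne\R^n$, at least one of the following holds.

(i) There is $W>0$ such that $\cM_\lambda(W)$ is negative definite on $N^\perp$.

(ii) There is a real unremovable point of level at least $\lambda$ that has a real null matrix $Y$ of full column rank with $Y'N=\{0\}$.

\medskip
{\bf Proof.} Suppose that (i) fails, and write $\pi=\pi_N$. The convex cone $\{\pi\cM_\lambda(W)\pi':W>0\}$ misses the open cone of negative definite matrices. Separating the two cones gives $0\ne P_0\ge0$ with $\tr(\pi'P_0\pi\,\cM_\lambda(W))\ge0$ for all $W\ge0$. Write $\pi'P_0\pi=YY'$, where $Y$ has full column rank $r$. Then $Y'N=\{0\}$.

For $(x,u)\in\R^n\times\R^m$, set
$$
\xi=Y'x,\qquad b=Y'(Ax+Bu)-\tfrac\lambda2\xi,\qquad c_j=Y'(C_jx+D_ju).
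$$
Taking $W$ of rank one gives $2\xi'b+\sum_j|c_j|^2\ge0$, that is,
$$
|\xi-b|^2\le|\xi+b|^2+2\sum_j|c_j|^2 .
$$
So $(\xi+b,\sqrt2c_1,\dots,\sqrt2c_d)\mapsto\xi-b$ is a well defined linear contraction on a subspace of $\R^{r(d+1)}$. Extend it by zero on the orthogonal complement. We obtain $U=[U_0,\dots,U_d]$ with $UU'\le I$ and
\begin{equation}
(I+U_0)b=(I-U_0)\xi-\sqrt2\sum_{j\ge1}U_jc_j\qquad\text{for all }(x,u). \tag{4}
\end{equation}

The matrix $I+U_0$ is invertible. Indeed, if $\eta'U_0=-\eta'$, then $UU'\le I$ forces $\eta'U_j=0$ for $j\ge1$, and (4) gives $\eta'\xi=0$. As $\xi$ ranges over all of $\R^r$, we get $\eta=0$. Define
$$
R=(I+U_0)^{-1},\qquad F'=R(I-U_0)+\tfrac\lambda2I,\qquad H_j'=\sqrt2RU_j .
$$
Then (4) reads $Y'(Ax+Bu)+\sum_jH_j'c_j=F'Y'x$ for all $(x,u)$, which is (3). Finally,
\begin{align*}
F+F'-\sum_jH_j'H_j-\lambda I
&=R\Big[(I-U_0)(I+U_0)'+(I+U_0)(I-U_0)'-2\sum_{j\ge1}U_jU_j'\Big]R'\\
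&=2R(I-UU')R'\ge0 .
\end{align*}
Thus (ii) holds. \hfill$\square$

\medskip
The criterion also has an eigenmatrix form. For real $n\times n$ matrices $G_1,\dots,G_d$, put $A_G=A+\sum_jG_jC_j$ and $B_G=B+\sum_jG_jD_j$, and consider
\begin{equation}
XA_G+A_G'X-\sum_jG_j'XG_j=\lambda X,\qquad XB_G=0,\qquad 0\ne X\ge0 . \tag{5}
\end{equation}

{\bf Theorem 1 (Stochastic PBH criterion).}

(a) Let $Y$ be a null matrix of an unremovable point $z$. For every admissible control and all $t\ge s\ge0$,
\begin{equation}
\E|Y^*x(t)|^2\ge e^{\ell(z)(t-s)}\,\E|Y^*x(s)|^2 . \tag{6}
\end{equation}

(b) With $\sup\emptyset=-\infty$,
$$
\alpha_*=\sup\{\ell(z):z\text{ is unremovable}\}=\sup\{\lambda\in\R:\text{(5) has a solution }(X,G)\}.
$$
If $\alpha_*>-\infty$, both suprema are attained. The first is attained at a real point of order at most $n$ with a real null matrix of full column rank.

(c) The following are equivalent:

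\quad 1)\ System (1) is stabilizable.

\quad 2)\ The matrix (2) has full row rank at every point of level $\ge0$.

\quad 3)\ The matrix (2) has full row rank at every real point of order $n$ and level $\ge0$.

\quad 4)\ Equation (5) has no solution with $\lambda\ge0$.

\medskip
{\bf Proof.} (a) Let $\xi=Y^*x$, $a=Y^*(Ax+Bu)$ and $c_j=Y^*(C_jx+D_ju)$. By (3), $a=F^*\xi-\sum_jH_j^*c_j$. Hence
\begin{equation}
2\operatorname{Re}\xi^*a+\sum_j|c_j|^2=\xi^*\Big(F+F^*-\sum_jH_j^*H_j\Big)\xi+\sum_j|c_j-H_j\xi|^2\ge\ell(z)|\xi|^2. \tag{7}
\end{equation}
By It\^o's formula, the expectation of the left side is $\frac d{dt}\E|\xi|^2$ a.e. This gives (6).

(b) Apply (6) with $u=Kx$ and $Y^*x_0\ne0$. It follows that $\alpha(\cL_K)\ge\ell(z)$ for every $K$, so no unremovable point has level above $\alpha_*$. If $\alpha_*>-\infty$, use Lemma 3 with $N=\{0\}$ and $\lambda=\alpha_*$. In case (i), Lemma 2 and Lemma 1(ii) would give a gain with $\alpha(\cL_K)<\alpha_*$, which is impossible. So (ii) holds, and the assertions on the first supremum follow.

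For a real point write $\cT(Z)=-FZ-ZF'+\sum_jH_jZH_j'$. At the optimal point just found, $\cT^*(I)\le-\alpha_*I$. By Lemma 1(i) and (ii), $\cT(Z)=-\lambda Z$ for some $0\ne Z\ge0$ and some $\lambda\ge\alpha_*$. Put $G_j'=YH_j(Y'Y)^{-1}Y'$. Then (3) gives
\begin{equation}
G_j'Y=YH_j,\qquad A_G'Y=YF,\qquad B_G'Y=0, \tag{8}
\end{equation}
so $X=YZY'$ solves (5) with this $\lambda$.

Conversely, let $(\lambda,X,G)$ solve (5), and write $X=YY'$ with $Y$ of full column rank. By Lemma 1(iii), $\ran X$ is invariant under $A_G'$ and all $G_j'$. So (8), and with it (3), holds for some real $F,H_j$. Now (5) says that $\cT(I)=-\lambda I$. For $\varepsilon>0$, Lemma 1(ii) gives an invertible $T$ with $\cT^*(T'T)<(\varepsilon-\lambda)T'T$. The point $(TFT^{-1},TH_1T^{-1},\dots,TH_dT^{-1})$ has the null matrix $YT^{-1}$ and level above $\lambda-\varepsilon$. Hence $\lambda\le\alpha_*$, and (b) is proved.

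(c) This follows from (b), once we note that an unremovable point of order $r<n$ can be enlarged to order $n$ at the same level. Replace $F$, $H_j$, $Y$ by $F\oplus fI$, $H_j\oplus0$, $[Y\ \,0]$ with $f$ large. \hfill$\square$

\medskip
{\bf Remark 1.} Theorem 3 of Zhang and Chen (2004) assumes $D=0$ and $C'XC=XC_1+C_1'X$ for a fixed $C_1$ and all symmetric $X$. For $X=vv'$ the form on the right vanishes on $v^\perp$, so $C'v$ is parallel to $v$ for every $v$. That theorem therefore covers only $C=cI$.

Sun (2026) considers $dx=(Ax+Bu+Cv)\,dt+v\,dw$ with controls $u$ and $v$. There the constraint in (5) means $XB=0$ and $XG=-XC$. So $G$ drops out, and condition 4) becomes exactly Sun's test.

\medskip
{\bf Example 1.} For $n=d=1$ and $D\ne0$, the only unremovable point of order one is $H=-B/D$, $F=A+HC$. Hence $\alpha_*=(2AD^2-2BCD-B^2)/D^2$.

The two-dimensional counterexample of Zhang and Chen (2004, Example 3) is
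$$
dx_1=x_2\,dt+(x_1-x_2)\,dw,\qquad dx_2=(u-x_2)\,dt .
$$
It passes their test but is not stabilizable. The obstruction is the point $F=H=1$ of level $1$, with $Y=e_1$. Since $\alpha(\cL_0)=1$, we have $\alpha_*=1$.

\medskip
Points of order one suffice in these examples. In general neither they nor points of any order below $n$ suffice, even with a single noise.

\medskip
{\bf Theorem 2.} For every $n\ge2$ and every $D\in\R^{n\times m}$, there are $A,B,C$ such that (1), with $d=1$, is not stabilizable, although (2) has full row rank at every complex point of order $r<n$ and level $\ge0$.

\medskip
{\bf Proof.} Let $J=\sum_{i<n}(e_ie_{i+1}'-e_{i+1}e_i')$, and take
$$
A=J-\tfrac12I,\qquad C=I-2e_1e_1',\qquad B=-C'D .
$$
Then $2x'(Ax+Bu)+|Cx+Du|^2=|Du|^2$. So $\E|x(t)|^2$ never decreases, and (1) is not stabilizable.

Let $Y$ be a null matrix of an unremovable point of level $\ge0$, and put $P=YY^*$. Inequality (7), with $u=0$ and complex $x$, gives $A'P+PA+C'PC\ge0$. This matrix has trace $\tr P(A+A'+CC')=0$, so it vanishes. By Lemma 1(iii), $V=\ran P$ is invariant under $J$ and $C$.

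The vector $e_1$ is cyclic for $J$, and $J$ is skew-symmetric. If $V\perp e_1$, then $V\perp J^ke_1$ for all $k$, so $V=\{0\}$, a contradiction. Hence $\{0\}\ne(I-C)V\subset V$, which gives $e_1\in V$ and $V=\mathbb C^n$. Thus $r\ge n$. \hfill$\square$

\section{The spectral characterization of initial states and of detectability}

Some initial states may be driven to zero faster than $\alpha_*$ allows. For $x_0\in\R^n$, define
$$
\chi(x_0)=\inf_u\ \limsup_{t\to\infty}\frac1t\log\E|x(t)|^2,
$$
where $u$ runs over all admissible controls, with no growth restriction.

\medskip
{\bf Definition 3.} A subspace $M$ is {\it controlled invariant} if it is $K_0$-invariant for some $K_0$. The {\it subsystem on $M$} is (1) with $x\in M$ and $u=K_0x+v$, where $v$ is restricted by $Bv\in M$ and $D_jv\in M$ for all $j$. Its optimal rate, which does not depend on $K_0$, is written $\alpha_*(M)$. We set $\alpha_*(\{0\})=-\infty$.

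\medskip
As in the deterministic geometric theory (Wonham, 1985), the recursion
\begin{equation}
V^0=V,\qquad V^{k+1}=\{x\in V^k:\ Ax+Bu,\ C_jx+D_ju\in V^k\ \text{for some $u$ and all $j$}\} \tag{9}
\end{equation}
stops at the largest controlled invariant subspace of $V$.

Put $M_0=\R^n$ and $\nu_i=\alpha_*(M_i)$. If $\nu_i>-\infty$, Theorem 1 gives an unremovable point of level $\nu_i$ for the subsystem on $M_i$, with a real null matrix $Y_i$ whose columns we regard as vectors of $M_i$. Let $M_{i+1}$ be the largest controlled invariant subspace of $M_i\cap\ker Y_i'$. The dimensions decrease strictly, so the construction stops at some $p\le n$ with $\nu_p=-\infty$.

\medskip
{\bf Theorem 3.} For every $x_0$,
$$
\chi(x_0)=\min\{\nu_i:x_0\in M_i\}.
$$
Moreover, for each $\varepsilon>0$ there is one constant gain under which, for every $x_0$, the growth exponent of $\E|x(t)|^2$ is at most $\max\{\chi(x_0)+\varepsilon,-1/\varepsilon\}$.

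\medskip
{\bf Proof.} Feedback in the subsystem on $M_i$ gives $\chi\le\nu_i$ on $M_i$.

For the reverse inequality, suppose first that a trajectory stays in a subspace $V$. The drift and the diffusion coefficients of $\pi_Vx$ then vanish a.e., so by continuity the trajectory stays in $V^1$. By induction it stays in the limit of (9). If $V$ is controlled invariant, the same observation shows that it is a trajectory of the subsystem on $V$.

Now let $k<p$ be the largest index with $x_0\in M_k$; for $x_0\in M_p$ there is nothing to prove. Suppose that some control gives an exponent below $\min_{i\le k}\nu_i$. If the trajectory stays in $M_i$ with $i\le k$, then (6) for that subsystem forces $Y_i'x(s)=0$ a.s. for every $s$. So it stays in $M_{i+1}$. Starting from $i=0$ we reach $x_0\in M_{k+1}$, a contradiction.

For the last assertion, keep only those $M_i$ whose $\nu_i$ is smaller than all earlier ones, and put $\lambda_i=\max\{\nu_i+\varepsilon,-1/\varepsilon\}$. We construct $K$ outwards so that every kept $M_i$ is $K$-invariant with abscissa below $\lambda_i$. This is possible on $M_p$ because $\nu_p=-\infty$.

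Suppose that $K$ is defined on a kept subspace $N$, and let $M_i$ be the next larger one. On $N$, the map $K$ is a gain of the subsystem on $M_i$. In that subsystem, Theorem 1 excludes case (ii) of Lemma 3 for $\lambda=\lambda_i$. So case (i) holds, and Lemma 2 extends $K$ to $M_i$ with abscissa below $\lambda_i$ on $M_i/N$. Lemma 1(iv) completes the step. Finally, the smallest kept $M_i$ containing $x_0$ has $\nu_i=\chi(x_0)$. \hfill$\square$

\medskip
Following Zhang and Chen (2004), call $(A,C_1,\dots,C_d)$ with output $y=Qx$ {\it stochastically detectable} if the system with drift $A'x+Q'u$ and diffusion coefficients $C_j'x$ is stabilizable. Theorem 1 replaces their necessary condition (Corollary 3 there) by an exact one.

\medskip
{\bf Corollary 1.} Stochastic detectability holds iff no point of level $\ge0$ admits $Y\ne0$ with $AY+\sum_jC_jYH_j=YF$ and $QY=0$. Real points of order $n$ suffice.

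\section{Weak stabilizability of stochastic systems}

{\bf Definition 4.} System (1) is {\it weakly stabilizable} if there are a gain $K$ and a constant $c$ such that, under $u=Kx$, $\E|x(t)|^2\le c|x_0|^2$ for all $t\ge0$ and all $x_0$.

\medskip
Zhang and Chen (2004, Theorem 5) showed that it suffices to have $\cL_K^*(P)\le0$ or $\cL_K(P)\le0$ for some $K$ and some $P>0$; their third condition is an LMI form of the latter. In their Remark 5 they conjectured that this is also necessary. It is not.

\medskip
{\bf Example 2.} Take $B=D=0$ and
$$
dx_1=-x_1\,dt,\qquad dx_2=x_1\,dw,\qquad dx_3=-x_3\,dt+x_2\,dw .
$$
The moments $m_i=\E x_i^2$ satisfy $\dot m_1=-2m_1$, $\dot m_2=m_1$ and $\dot m_3=-2m_3+m_2$, so they are bounded. But for every $P>0$, the $(2,2)$ entries of $\cL_K^*(P)$ and $\cL_K(P)$ are $P_{33}>0$ and $P_{11}>0$.

\medskip
To state the correct criterion, define for a subspace $N$ and $\lambda\in\R$
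$$
\Phi_\lambda(N)=N+\sum\big\{\ran S(W):\ W\ge0,\ \ \pi_N\cM_\lambda(W)\pi_N'\le0\big\}.
$$
These $W$ form a convex cone, so a single one of them gives the whole sum. Put $N_*=\Phi_0(\{0\})$.

We use Finsler's lemma: if $X\ge0$ and a symmetric $Z$ is negative definite on $\ker X$, then $Z<cX$ for large $c$. The pair of LMIs below is modelled on the linear program for multichain Markov decision problems (Hordijk \& Kallenberg, 1979).

\medskip
{\bf Theorem 4.} The following are equivalent.

1)\ System (1) is weakly stabilizable.

2)\ For each $x_0$ some admissible control satisfies
$$
\limsup_{T\to\infty}\frac1T\,\E\int_0^T(|x|^2+|u|^2)\,dt<\infty .
$$

3)\ Every null matrix $Y$ of every unremovable point of level $\ge0$ satisfies $Y^*N_*\ne\{0\}$.

4)\ There are $W_0\ge0$ and $W_1\ge0$ with $\cM(W_0)\le0$ and $\cM(W_1)<S(W_0)$.

\medskip
{\bf Proof.} 1)$\Rightarrow$2) is clear.

2)$\Rightarrow$3). Choose $x_0$ with $Y^*x_0\ne0$ and a control as in 2). Let $W_T$ be the average over $[0,T]$ of the second moment matrix of $(x,u)$. Then
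$$
\cM(W_T)=\big(\E[x(T)x(T)']-x_0x_0'\big)/T .
$$
By 2), there is a sequence $T\to\infty$ along which $\E|x(T)|^2$ is bounded and $W_T$ converges to some $W\ge0$. Then $\cM(W)=0$, so $\ran S(W)\subset N_*$. By (6), $\tr Y^*S(W)Y\ge|Y^*x_0|^2>0$. Hence $Y^*N_*\ne\{0\}$.

3)$\Rightarrow$4). Choose $W_0\ge0$ with $\cM(W_0)\le0$ and $\ran S(W_0)=N_*$. If $N_*=\R^n$, take $W_1=0$. Otherwise, 3) excludes case (ii) of Lemma 3 for $N=N_*$ and $\lambda=0$. So some $\cM(W_1)$ with $W_1>0$ is negative definite on $\ker S(W_0)$. By Finsler's lemma, 4) holds after $W_0$ is rescaled.

4)$\Rightarrow$1). After a small perturbation we may assume $W_1>0$. Write $S_i=S(W_i)$ and $N=\ran S_0$. Lemma 2 for the zero subspace gives $K_0$ with $\cL_{K_0}(S_0)\le0$, and $N$ is $K_0$-invariant by Lemma 1(iii). A second use of Lemma 2 gives $K$, equal to $K_0$ on $N$, such that $\cL_K(S_1)$ is negative definite on $N^\perp$. Therefore, for some $c,\varepsilon>0$,
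$$
\cL_K(S_0)=\cL_{K_0}(S_0)\le0,\qquad \cL_K(S_1)\le cS_0-\varepsilon S_1 .
$$
The first inequality gives $e^{t\cL_K}S_0\le S_0$. The second then gives $e^{t\cL_K}S_1\le S_1+(c/\varepsilon)S_0$ for all $t\ge0$. Since $S_1>0$, 1) follows. \hfill$\square$

\medskip
Iterating $\Phi_\lambda$ decides whether the spectrum can be placed in a closed half-plane.

\medskip
{\bf Theorem 5.} There is a gain with $\alpha(\cL_K)\le\lambda$ iff $\Phi_\lambda^n(\{0\})=\R^n$, where $\Phi_\lambda^n$ is the $n$-fold iterate.

\medskip
{\bf Proof.} Let $N\ne\R^n$ be $K_0$-invariant with abscissa at most $\lambda$, and let $W$ give the whole sum in $\Phi_\lambda(N)$. By Lemma 2, some $K$ equal to $K_0$ on $N$ satisfies
$$
\pi_N\cL_K(S(W))\pi_N'\le\lambda\,\pi_NS(W)\pi_N' .
$$
Apply Lemma 1(iii) and (ii) on $\R^n/N$, and then Lemma 1(iv). They show that $\Phi_\lambda(N)$ is $K$-invariant with abscissa at most $\lambda$. Induction from $N=\{0\}$ proves sufficiency.

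Conversely, let $\alpha(\cL_K)\le\lambda$. It is enough to show that $\Phi_\lambda(N)\ne N$ for every $N\ne\R^n$. Let $V$ be the largest $K$-invariant subspace of $N$. The operator induced on $\R^n/V$ has an eigenmatrix $0\ne Z\ge0$ with eigenvalue at most $\lambda$. Put $X=\pi_V'Z\pi_V$. By Lemma 1(iii), $V+\ran X$ is $K$-invariant. It is larger than $V$, so $\ran X\not\subset N$. Now
$$
W=\begin{bmatrix}I\\K\end{bmatrix}X\begin{bmatrix}I\\K\end{bmatrix}'
$$
has $S(W)=X$, and $\cM_\lambda(W)=\cL_K(X)-\lambda X$ is nonpositive on $V^\perp\supset N^\perp$. Hence $\ran X\subset\Phi_\lambda(N)$. \hfill$\square$

\section{Some applications}

\subsection{Applications to spectral assignment}

Zhang and Chen (2004) close by asking when the spectrum of $\cL_K$ can be assigned arbitrarily. For $n\ge2$ this is never possible, even for lists closed under conjugation, because Lemma 1(i) excludes $\{i,-i,-1,\dots,-1\}$. The eigenvalue that governs stability can, however, be described completely.

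\medskip
{\bf Corollary 2.} Suppose that $B,D_1,\dots,D_d$ are not all zero. The set of values of $\alpha(\cL_K)$ is $[\alpha_*,\infty)$ if $\alpha_*$ is finite and $\Phi_{\alpha_*}^n(\{0\})=\R^n$. Otherwise it is $(\alpha_*,\infty)$.

\medskip
{\bf Proof.} By continuity the set is an interval, and Theorem 5 decides whether it contains its left endpoint. It is unbounded above as soon as the following trace is:
$$
\tr\cL_K=(n+1)\tr(A+BK)+\tfrac12\sum_j\Big[\big(\tr(C_j+D_jK)\big)^2+\tr\big((C_j+D_jK)^2\big)\Big].
$$
If all $D_j$ vanish, take $K=tB'$ and let $t\to\infty$. If $b=D_iv\ne0$ for some $i$ and $v$, take $K=tvb'$. The coefficient of $t^2$ is then $\sum_j(b'D_jv)^2>0$. \hfill$\square$

\medskip
{\bf Example 3.} Unlike in the deterministic case, a finite optimal rate need not be attained. Let
$$
dx_1=x_2\,dt+x_2\,dw,\qquad dx_2=u\,dt .
$$
By (3), a null matrix of full column rank is a multiple of $e_1$, and then $H=-1$, $F=0$. So $\alpha_*=-1$. Suppose that $\cL_K(X)=-X$ with $0\ne X\ge0$. The $(1,1)$ entry gives $X_{11}+2X_{12}+X_{22}=0$, so $\ran X$ is spanned by $(1,-1)'$. This line is not invariant under $C$, contrary to Lemma 1(iii). Hence no gain has $\alpha(\cL_K)=-1$.

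\subsection{Applications to Riccati equations and fast controls}

By Theorem 1, $\alpha_*=-\infty$ iff (2) has full row rank at every point. L\"u and Wang (2026) proved that the corresponding subspace condition is equivalent to null controllability. They also bounded the minimal energy
$$
\mathcal E_T(x_0)=\inf\Big\{\E\int_0^T|u|^2dt:\ x(T)=0\ \text{a.s.}\Big\}
$$
by $cT^{-k}|x_0|^2$ for some integer $k$. We find its exact order.

If $\alpha_*<-s$, the equation
\begin{align}
&PA+A'P+\sum_jC_j'PC_j+sP+I \notag\\
&\qquad=\Big(PB+\sum_jC_j'PD_j\Big)\Big(I+\sum_jD_j'PD_j\Big)^{-1}\Big(B'P+\sum_jD_j'PC_j\Big) \tag{10}
\end{align}
has a unique positive definite solution $P_s$. Moreover, $x_0'P_sx_0$ is the minimum of $\E\int_0^\infty e^{st}(|x|^2+|u|^2)dt$ (Ait Rami \& Zhou, 2000; Damm, 2004). The optimal gain $K_s$ satisfies
\begin{equation}
\cL_{K_s}^*(P_s)+sP_s+I+K_s'K_s=0. \tag{11}
\end{equation}

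We also use the fact that a semialgebraic function of one variable has a convergent Puiseux expansion at $+\infty$ (Basu, Pollack \& Roy, 2006). The use of semialgebraicity follows L\"u and Wang (2026). The time-varying gain below follows the deterministic design of Zhou (2020).

\medskip
{\bf Theorem 6.} Suppose that (2) has full row rank at every point. There are $c,T_0>0$ such that, for all $x_0$ and all $0<T\le T_0$,
$$
c^{-1}\,x_0'P_{1/T}x_0\le\mathcal E_T(x_0)\le c\,x_0'P_{1/T}x_0 .
$$
Consequently, for each $x_0\ne0$ there is a rational $q$ with $\mathcal E_T(x_0)\asymp T^{-q}$ as $T\to0$. The same holds for $\sup_{|x_0|=1}\mathcal E_T(x_0)$.

\medskip
{\bf Proof.} By uniqueness, $s\mapsto P_s$ is semialgebraic. By its variational meaning it is nondecreasing. So for $s\ge s_0\ge1$ it is smooth with derivative $\dot P_s\ge0$, and the expansion of $\det P_s$ gives $\tr(P_s^{-1}\dot P_s)\le\gamma/s$ for some $\gamma\ge1$. Hence
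$$
\dot P_s\le\frac\gamma sP_s,\qquad P_{\kappa s}\le\kappa^\gamma P_s\qquad(s\ge s_0,\ \kappa\ge1).
$$

Let $T\le T_0=1/s_0$. On $[0,T)$ take $s(t)=2\gamma/(T-t)$ and $u=K_{s(t)}x$, and put $v(t)=\E[x'P_{s(t)}x]$. Since $ds/dt=s^2/(2\gamma)$, equation (11) gives
$$
\frac{dv}{dt}\le-\frac{s(t)}2\,v-\E|u|^2 .
$$
Thus $\E\int_0^T|u|^2dt\le v(0)\le(2\gamma)^\gamma x_0'P_{1/T}x_0$, and $v(t)\to0$ as $t\to T$. As $P_{s(t)}\ge P_{s_0}>0$, we get $x(T)=0$. This proves the upper bound.

Now extend any null control by zero after time $T$. Then
$$
x_0'P_{1/T}x_0\le e\,\E\int_0^T(|x|^2+|u|^2)\,dt .
$$
For $T\le1$, the standard moment estimate gives $\sup_{t\le T}\E|x(t)|^2\le c_1\big(|x_0|^2+\E\int_0^T|u|^2dt\big)$. Taking expectations in (1) gives $x_0=-\int_0^Te^{-At}B\,\E u(t)\,dt$, so $|x_0|^2\le c_2\E\int_0^T|u|^2dt$. These estimates prove the lower bound. The last claims follow from the expansions of $x_0'P_sx_0$ and $\tr P_s$. \hfill$\square$

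\medskip
For deterministic systems the worst-case exponent is an odd integer (Seidman, 1988). With noise it need not be an integer.

\medskip
{\bf Example 4.} Let $n=5$ and
\begin{gather*}
dx_1=x_2\,dt+x_3\,dw,\qquad dx_2=u_1\,dt,\qquad dx_3=u_2\,dt+u_3\,dw,\\
dx_4=x_5\,dt,\qquad dx_5=u_3\,dt .
\end{gather*}
Let $\Pi_s(\rho)$ be the value matrix of the double integrator $\ddot y=u$ with cost $\int_0^\infty e^{st}(y^2+\dot y^2+\rho u^2)dt$. Substitution shows that (10) has the positive definite solution
$$
P_s=\Pi_s(1)\oplus\theta\oplus\Pi_s(1+\theta),\qquad \theta^2=s\theta+1+\Pi_s(1)_{11},\quad\theta>0 .
$$
By (11), $\alpha_*=-\infty$.

The change of time $\tau=st$ gives $\Pi_s(\rho)_{11}\asymp\rho s^3$ and $\Pi_s(\rho)_{22}=O(\rho s)$, uniformly in $s,\rho\ge1$. For the lower bound, a rescaled path of finite cost with $y(0)=1$ satisfies $\int_0^\infty\tau\ddot y\,d\tau=1$, and so $\int_0^\infty e^\tau\ddot y^2d\tau\ge1/2$. Therefore $\theta\asymp s^{3/2}$, and Theorem 6 yields
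$$
\mathcal E_T(e_3)\asymp T^{-3/2},\qquad \sup_{|x_0|=1}\mathcal E_T(x_0)\asymp T^{-9/2}.
$$

\section{Conclusion}

The PBH test holds for all linear It\^o systems with constant coefficients once the frequency is allowed to be a tuple of matrices of order $n$, and this order cannot be lowered. The levels of the unremovable points give the optimal decay rate of the system and, through its subsystems, of each initial state. The boundary cases are settled by Theorems 4 and 5. These are exact characterizations rather than faster algorithms: numerically, $\alpha_*$ is still found by bisection on an LMI, and Lemma 3 builds an unremovable point from a dual solution.

Two questions are left open. One is to describe the whole set of attainable spectra of $\cL_K$, beyond the abscissa. The other is to find the largest exponent $q$ that can occur in Theorem 6 for a given $n$.

\section*{References}

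\begin{description}
\item Ait Rami, M., \& Zhou, X. Y. (2000). Linear matrix inequalities, Riccati equations, and indefinite stochastic linear quadratic controls. {\it IEEE Trans. Automat. Control}, 45, 1131--1143.
\item Ball, J. A., \& ter Horst, S. (2010). Robust control, multidimensional systems and multivariable Nevanlinna--Pick interpolation. {\it Oper. Theory Adv. Appl.}, 203; arXiv:0906.3363.
\item Basu, S., Pollack, R., \& Roy, M.-F. (2006). {\it Algorithms in Real Algebraic Geometry} (2nd ed.). Springer.
\item Damm, T. (2004). {\it Rational Matrix Equations in Stochastic Control}. Springer.
\item Damm, T. (2007). On detectability of stochastic systems. {\it Automatica}, 43, 928--933.
\item Goreac, D. (2008). A Kalman-type condition for stochastic approximate controllability. {\it C. R. Math. Acad. Sci. Paris}, 346, 183--188.
\item Hautus, M. L. J. (1970). Stabilization, controllability and observability of linear autonomous systems. {\it Indag. Math.}, 32, 448--455.
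\item Hordijk, A., \& Kallenberg, L. C. M. (1979). Linear programming and Markov decision chains. {\it Management Sci.}, 25, 352--362.
\item Jia, H., Ni, Y.-H., \& Wang, G. (2025). Stabilizing rate of stochastic linear systems with multiplicative noise. arXiv:2512.06349.
\item L\"u, Q., \& Wang, Y. (2026). A unified Kalman-type classification of controllability for linear stochastic systems. arXiv:2610.14975.
\item Paganini, F. (1996). {\it Sets and Constraints in the Analysis of Uncertain Systems}. Ph.D. thesis, California Institute of Technology.
\item Schneider, H., \& Vidyasagar, M. (1970). Cross-positive matrices. {\it SIAM J. Numer. Anal.}, 7, 508--519.
\item Seidman, T. I. (1988). How violent are fast controls? {\it Math. Control Signals Systems}, 1, 89--95.
\item Sun, J. (2026). Hautus-type criteria for controllability and stabilizability of backward-structured stochastic systems. arXiv:2605.28242.
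\item Vol\v ci\v c, J. (2019). Stable noncommutative polynomials and their determinantal representations. {\it SIAM J. Appl. Algebra Geom.}, 3; arXiv:1807.05645.
\item Willems, J. L., \& Willems, J. C. (1976). Feedback stabilizability for stochastic systems with state and control dependent noise. {\it Automatica}, 12, 277--283.
\item Wonham, W. M. (1985). {\it Linear Multivariable Control: A Geometric Approach} (3rd ed.). Springer.
\item Zhang, W., \& Chen, B.-S. (2004). On stabilizability and exact observability of stochastic systems with their applications. {\it Automatica}, 40, 87--94. Long version: arXiv:2307.08915.
\item Zhou, B. (2020). Finite-time stabilization of linear systems by bounded linear time-varying feedback. {\it Automatica}, 113, 108760.
\item Zuo, X. (2026). Hautus criteria for exact controllability and stabilizability of discrete-time backward-structured stochastic linear systems. arXiv:2608.21933.
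\end{description}

\end{document}
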